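\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\e{\mathrm e}
\def\CH{\mathcal H}
\def\CL{\mathcal L}
\def\CM{\mathcal M}
\def\CC{\mathcal C}
\def\ee{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Primes on sparse sets and phases of large degree]{Discorrelation between primes on sparse sets and polynomial phases of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an algebraic irrational and let $k$ be large. We show that $\Lambda(n)\e(\alpha n^k)$ cancels on almost all translates of an \emph{arbitrary} set of $N^{O(1/k)}$ integers up to $N$. It follows that
\[ \sum_{n\le N}\Lambda(n)\Lambda(n+h)\e(\alpha n^k)=o(N) \]
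for all but $N^{O(1/k)}$ shifts $h\le N$, and similarly for Goldbach partitions. The method also gives a trilinear estimate in all intervals of length $N^{1/2+\ee}$, which covers products of five variables of equal size.
\end{abstract}
\maketitle

\section{Introduction}

Write $\e(x)=\exp(2\pi ix)$, and let $\CH$ be a set of about $N^\theta$ positive integers up to $N$. We study the sums
\begin{equation}\label{eq:sum}
\sum_{h\in\CH}\Lambda(x+h)\e(g(x+h)),
\end{equation}
where $x$ has size $N$, $\Lambda$ is the von Mangoldt function and $g$ is a real polynomial. The question is how small $\CH$ can be if \eqref{eq:sum} is to exhibit cancellation.

The case in which $\CH$ is an interval has received the most attention. For every $x$, Zhan~\cite{Zha} treated linear $g$ when $\theta>5/8$, and Matom\"aki and Shao~\cite{MS} treated all polynomials when $\theta>2/3$. The latter exponent was lowered to $5/8$ in~\cite{MSTT} and, using the work of Guth and Maynard~\cite{GM}, to $3/5$ in~\cite{MPPTW}. Both papers allow general nilsequences. Pliego and Wang~\cite{PW} reach $\theta>0.58$ for highly irrational linear phases. For almost all $x$, it is shown in~\cite{MRSTT} that $\theta>1/3$ suffices, even when $g$ depends on $x$.

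Much less is known when $\CH$ has no structure. If the full sums $\sum_{n\le N}\Lambda(n)\e(g(n)+\beta n)$ are $O(N^{1-\sigma})$ uniformly in $\beta$, then Parseval's identity gives cancellation in \eqref{eq:sum} for almost all $x$ when $\theta>1-2\sigma$. The known values of $\sigma$ tend to zero as the degree grows, so this threshold tends to $1$. For monomials we obtain a threshold which tends to $0$.

Given $N$ and $k$, we say that a real number $\alpha$ is \emph{$C$-minor} if
\begin{equation}\label{eq:minor}
\|q\alpha\|>N^{C-k}\qquad\text{for all integers }1\le q\le N^C.
\end{equation}

\begin{theorem}\label{thm:sets}
There is an absolute constant $C_0$ with the following property. Let $0<\theta<1$, let $k$ be a positive integer, let $N\ge 10$, and suppose that $\alpha$ is $(C_0/\theta)$-minor. Then for every set of integers $\CH\subset[1,N/2]$ with $|\CH|\ge N^\theta$ we have
\[ \sum_{1\le x\le N/2}\left|\sum_{h\in\CH}\Lambda(x+h)\e(\alpha(x+h)^k)\right|\ll_{k,\theta}N|\CH|\frac{(\log\log N)^2}{\log N}. \]
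\end{theorem}

By Dirichlet's theorem, \eqref{eq:minor} forces $k>2C$. Conversely, if $\|q\alpha\|\gg q^{-\mu}$ for all $q$, then \eqref{eq:minor} holds for all large $N$ as soon as $k>(\mu+1)C$. Thus every $\alpha$ of finite Diophantine type is admissible for large $k$. For algebraic irrational $\alpha$, Roth's theorem allows $\theta=O(1/k)$.

Since $\CH$ is arbitrary, it can be taken to be the set of exceptions in a binary additive problem.

\begin{theorem}\label{thm:pairs}
Let $\theta,k,N,\alpha$ be as in Theorem~\ref{thm:sets}. For all but at most $2N^\theta$ integers $1\le h\le N$, both of the sums
\[ \sum_{n\le N}\Lambda(n)\Lambda(n+h)\e(\alpha n^k),\qquad \sum_{n<h}\Lambda(n)\Lambda(h-n)\e(\alpha n^k) \]
are $O_{k,\theta}(N(\log\log N)^3/\log N)$.
\end{theorem}

For comparison, in the untwisted problems the classical bound for the exceptional set under the generalized Riemann hypothesis is $N^{1/2+\ee}$~\cite{HL}. Li and Liu~\cite{LL} obtain a square-root bound from a quasi-Riemann hypothesis. See~\cite{MRT} for shifts in a short interval. Theorem~\ref{thm:pairs} says nothing about the untwisted sums themselves.

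Our method also applies in every short interval. There the limiting case in~\cite{PW}, and in the treatment of the M\"obius function in~\cite{MPPTW}, is a product of five variables of size $N^{1/5}$. For large $k$ we handle this case down to the square-root barrier. We write $m\sim M$ for $M<m\le 2M$.

\begin{theorem}\label{thm:trilinear}
Let $1/2<\theta<3/5$ and $\ee>0$. There is a constant $C=C(\theta,\ee)$ with the following property. Let $k$ be a positive integer, let $\alpha$ be $C$-minor, and let $H=N^\theta$. Suppose that
\[ M\le L\le N/H,\qquad L\le MN^{2\theta-1-\ee},\qquad LM\ge N^{4/5}/100. \]
Then for some $c=c(k,\theta,\ee)>0$ and all $1$-bounded $a_\ell,b_m,c_r$ we have
\[ \sum_{\substack{\ell\sim L,\ m\sim M,\ r\ge1\\ N<\ell mr\le N+H}}a_\ell b_mc_r\,\e(\alpha(\ell mr)^k)\ll_{k,\theta,\ee}HN^{-c}. \]
\end{theorem}

Five equal variables correspond to $L\asymp M\asymp N^{2/5}$, which is allowed for every $\theta>1/2$.

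We should be clear about what is not proved. Theorem~\ref{thm:trilinear} does not give an estimate for $\Lambda$ in all intervals of length $N^{1/2+\ee}$, because combinatorial identities also produce unbalanced sums, such as four variables with exponents $0.28,0.28,0.28,0.16$. Also, all three theorems are confined to monomials of large degree.

Section~\ref{sec:overview} states three propositions and describes the ideas behind them. They are proved in Sections~\ref{sec:graph} and~\ref{sec:types}. Theorems~\ref{thm:sets} and~\ref{thm:trilinear} follow in Section~\ref{sec:theorems}, and Theorem~\ref{thm:pairs} in Section~\ref{sec:app}.

\section{Overview of proof}\label{sec:overview}

Put $\CL=\log N$. We may assume that $N$ is large in terms of $k$ and the other fixed parameters. Implied constants and the small exponents $c>0$ may depend on these parameters unless we say otherwise. The exponents $C,C_0,C_1$ never depend on $k$. We write $\E_{t\le T}$ for the average over $1\le t\le T$.

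Each of our main sums can be cut into short arithmetic progressions. Along each progression the summand is a polynomial phase times two unknown sequences, and each unknown sequence occurs on several progressions. This defines a sparse graph whose edges are the progressions. Around a closed walk the unknown sequences cancel, and a Weyl sum remains.

We cannot count the closed walks of these graphs, and the point of the argument is that we do not need to. High powers of distinct polynomials are linearly independent, in a sense strong enough to survive approximate reduction modulo $1$. So \emph{every} non-degenerate closed walk gives a small power saving. H\"older's inequality amplifies this saving until it beats the number of vertices.

Call $y\in\Z[t]$ \emph{reduced} if it is non-constant, its coefficients are coprime and at most $N^2$ in absolute value, and $y(0)>0$. Distinct reduced polynomials are not proportional.

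\begin{proposition}[Graph estimate]\label{prop:graph}
Let $D\in\{1,2\}$ and $0<\eta,\kappa\le1$. There is a constant $C=C(D,\eta,\kappa)$, at most an absolute multiple of $1/(\eta\kappa)$ when $D=1$, such that for every $C$-minor $\alpha$ there is an integer $1\le q_0\le N^k$ with the following property.

Consider a finite bipartite multigraph on $V=V_1\sqcup V_2$, with $|V|\le N^2$. Each edge $e$ carries a weight $\mu(e)\ge0$, a set $Y_e$ of at most three reduced polynomials of degree at most $D$, and a phase
\[ P_e(t)=\alpha\sum_{y\in Y_e}w_e(y)y(t)^k,\qquad w_e(y)\in\Z. \]
Each vertex $v$ carries a $1$-bounded function $f_v$ on $\Z$, and a set $Y_v$ which is contained in $Y_e$ for every edge $e$ at $v$. Let $\Delta>0$, and assume the following.
\begin{enumerate}
\item[(a)] Every edge $e$, with ends $v$ and $v'$, has some $y_e\in Y_e\setminus(Y_v\cup Y_{v'})$ for which $w=w_e(y_e)$ satisfies
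\begin{equation}\label{eq:good}
|w|\le N^{1+2k/5},\qquad |w|y_e(0)^k\ge N^{k-3},\qquad (w,q_0)\le N.
\end{equation}
\item[(b)] For every vertex $v$ and every $y\notin Y_v$, the edges $e$ at $v$ with $y\in Y_e$ have total weight at most $\Delta$.
\end{enumerate}
Then, with $T=\lfloor N^\eta\rfloor$,
\begin{equation}\label{eq:graph}
\sum_e\mu(e)\left|\E_{t\le T}f_v(t)f_{v'}(t)\e(P_e(t))\right|\ll N^{-c}\Big(\sum_e\mu(e)+N^\kappa\Delta|V|\Big).
\end{equation}
\end{proposition}

For a function $f$ supported on $[1,N]$, define the twisted correlation
\[ \CC_f(d)=\sum_n f(n)\overline{f(n-d)}\,\e(\alpha n^k-\alpha(n-d)^k). \]
A sieve decomposition reduces Theorems~\ref{thm:sets} and~\ref{thm:pairs} to two estimates for this quantity. The first is routine.

\begin{proposition}[Type-I estimate]\label{prop:I}
Let $A\ge1$, let $B$ be large in terms of $A$ and $k$, and let $\alpha$ be $2$-minor. Let $X\le N$, $|b_r|\le1$ and
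\[ f(n)=1_{1\le n\le X}\sum_{r\mid n,\ r\le N^{1/2}\CL^{-B}}b_r. \]
Then $\CC_f(d)\ll N\CL^{-A}$ whenever $0<|d|\le N$.
\end{proposition}

The second rests on Proposition~\ref{prop:graph}.

\begin{proposition}[Type-II estimate]\label{prop:II}
Let $\alpha$ be $(C_0/\theta)$-minor. Let $X\le N$, $2\le R\le N^{2/5}$, $|a_m|,|b_p|\le1$ and
\[ f(n)=1_{1\le n\le X}\sum_{\substack{mp=n\\ p\sim R\ \mathrm{prime}}}a_mb_p. \]
Suppose that $0\le\nu(d)\le N^{-\theta}$ and $\sum_d\nu(d)\le1$. Then
\[ \sum_{0<|d|\le N}\nu(d)|\CC_f(d)|\ll N\CL^3(R^{-1/4}+N^{-c}). \]
\end{proposition}

Several ingredients have earlier sources. Shifting and applying H\"older's inequality goes back to Vinogradov and Burgess. Traces of powers of arithmetic graphs were used by Helfgott and Radziwi\l\l~\cite{HeR}. The independence of powers of polynomials, proved by differentiation, is in Newman and Slater~\cite{NS}. The passage from nearly integral to integral solutions of a recurrence is the idea behind Pisot's theorem~\cite{Sal}. For the treatment of $mp-m'p'$ as a determinant see~\cite{DFI97}, and for our sieve decomposition see~\cite{DFI95,Har}. The progressions along a hyperbola used for Theorem~\ref{thm:trilinear} are those of~\cite{MSTT}.

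\section{Proof of Proposition~\ref{prop:graph}}\label{sec:graph}

We use Weyl's inequality in the following form; see \cite[Proposition 4.3]{GT} or \cite[Lemma 3.1]{MS}.

\begin{lemma}\label{lem:weyl}
Let $P(t)=\sum_{j\le d}\beta_jt^j$ and $0<\delta<1/2$. If $|\sum_{t\in I}\e(P(t))|\ge\delta T$ for some interval $I\subset\{1,\dots,T\}$, then there is a positive integer $q\le\delta^{-O_d(1)}$ with $\|q\beta_j\|\le\delta^{-O_d(1)}T^{-j}$ for $1\le j\le d$.
\end{lemma}

The next lemma isolates one term in a sum of powers. What matters is that $C_1$ does not depend on $k$.

\begin{lemma}\label{lem:powers}
Let $D\in\{1,2\}$, $s\ge1$ and $0<\eta\le1$. There is a constant $C_1=C_1(D,s,\eta)\ge1$, at most an absolute multiple of $s/\eta$ when $D=1$, such that the following holds for every $k\ge C_1$ and some $c_1=c_1(k)>0$. Let $y_1,y_2,\dots$ be at most $s$ distinct reduced polynomials of degree at most $D$, and let $w_1,w_2,\dots$ be integers. If $T=\lfloor N^\eta\rfloor$ and
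\[ \Big|\E_{t\le T}\,\e\Big(\alpha\sum_iw_iy_i(t)^k\Big)\Big|\ge N^{-c_1}, \]
then $\|Qw_1\alpha\|\le N^{C_1}y_1(0)^{-k}$ for some integer $1\le Q\le N^{C_1}$.
\end{lemma}

\begin{proof}
We may suppose that there are exactly $s$ polynomials. Constants implied in exponents of $N$ are absolute in this proof.

Call a real polynomial \emph{$\Gamma$-nearly integral} if it equals $A+E$, where $A\in\Z[t]$ and the coefficients of $E$ satisfy $|E_j|\le N^\Gamma T^{-j}$ for all $j\ge0$. If $c_1$ is small, Lemma~\ref{lem:weyl} gives $1\le q\le N$ such that $q\alpha\sum_iw_iy_i^k$ is $1$-nearly integral.

Say that an operator $F\mapsto UF'-WF$ has \emph{size} $B\ge1$ if $U,W\in\Z[t]$ have degree at most $B$ and coefficients bounded by $N^B$. On polynomials of degree $O_{k,s}(1)$, such an operator takes $\Gamma$-nearly integral polynomials to $(\Gamma+3B)$-nearly integral ones.

\subsubsection*{Removing the other terms}
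Suppose that we have reached a polynomial
\[ q\alpha\sum_{i\le r}w_iS_iy_i^K,\qquad K=k-s+r, \]
with nonzero $S_i\in\Z[t]$. Initially $r=s$ and $S_i=1$. Let $S$ be $S_r$ divided by its content, and define
\[ \CM_rF=Sy_rF'-(S'y_r+KSy_r')F=S^2y_r^{K+1}\Big(\frac{F}{Sy_r^K}\Big)'. \]
The kernel of $\CM_r$ consists of the constant multiples of $Sy_r^K$. For $i<r$ we have $\CM_r(S_iy_i^K)=\widetilde S_iy_i^{K-1}$, where
\[ \widetilde S_i=Sy_r(S_i'y_i+KS_iy_i')-(S'y_r+KSy_r')S_iy_i. \]

If the $S_i$ have degree at most $b$ and coefficients bounded by $N^b$, then the $\widetilde S_i$ satisfy the same bounds with $2b+5$ in place of $b$. Hence all the $S_i$ satisfy these bounds with $b=B:=2^{s+3}$, and all the $\CM_r$ have size $B$. When $D=1$ we can do better. The $S_i$ then remain constant, since $\widetilde S_i=\pm KS_i(y_ry_i'-y_r'y_i)$, so we may take $B=3$, and $|S_i|\le N^{5s}$.

Moreover $\widetilde S_i\ne0$ if $K>B$. Otherwise $(y_i/y_r)^K$ would be proportional to $S_r/S_i$, although the first rational function has degree at least $K$ and the second has degree at most $B$.

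Apply $\CM_s,\dots,\CM_2$ in turn. Writing $y=y_1$, $K=k-s+1$ and $\Gamma=3sB$, we obtain a $\Gamma$-nearly integral polynomial
\begin{equation}\label{eq:single}
\beta Sy^K=A+E,\qquad \beta=Q_1w_1\alpha,\qquad 1\le Q_1\le N^{1+5sB}.
\end{equation}
Here $Q_1$ is an integer and $S$ is primitive. Let $d_0=\deg(Sy^K)$. We may assume that $\deg A\le d_0$.

\subsubsection*{The remaining term}
The operator $\CM=\CM_1$ annihilates \eqref{eq:single}. Hence $G=\CM A=-\CM E$ has integer coefficients with $|G_j|\le N^{\Gamma+3B}T^{-j}$. It follows that
\[ \deg G\le J:=\lceil 2(\Gamma+3B)/\eta\rceil. \]
Choose a rational number $\rho$ such that $A_0=A-\rho Sy^K$ has degree less than $d_0$. Then $\CM A_0=G$.

For $0\le j<d_0$, the polynomial $\CM t^j$ has degree exactly $j+\deg(Sy)-1\ge j$, because its leading coefficient is $j-d_0$ times that of $Sy$. Therefore $\deg A_0\le J$. The coefficients of $A_0$ solve a nonsingular triangular system of order at most $J+1$, with integer entries bounded by $N^{B+1}$ and with coefficients of $G$ on the right. By Cramer's rule they are at most $N^{O(BJ)}$ in absolute value and have a common denominator $Q_2\le N^{O(BJ)}$.

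Thus $Q_2\rho Sy^K\in\Z[t]$, and Gauss's lemma gives $Q_2\rho\in\Z$. On the other hand,
\[ (\beta-\rho)Sy^K=A_0+E, \]
and the lowest nonzero coefficient of $Sy^K$ is at least $y(0)^K\ge N^{-2s}y(0)^k$ in absolute value. Hence $|\beta-\rho|\le N^{O(BJ)}y(0)^{-k}$. The lemma follows with $Q=Q_1Q_2$, since $BJ=O(sB^2/\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Let $s=2\lceil8/\kappa\rceil$, let $C_1=C_1(D,3s,\eta)$, and put $C=8C_1+15$. As $\alpha$ is $C$-minor, we have $k>16C_1+30$.

\subsubsection*{The integer $q_0$}
At most one rational number of denominator at most $N^{C_1+1+2k/5}$ lies within $N^{C_1+3-k}$ of $\alpha$, because
\[ 2N^{C_1+3-k}<N^{-2(C_1+1+2k/5)}. \]
Let $q_0$ be its reduced denominator, and put $q_0=1$ if there is no such number. In the first case $q_0>N^{C_1+1}$, since otherwise $\|q_0\alpha\|\le N^{2C_1+4-k}$, contrary to \eqref{eq:minor}.

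We claim that the conclusion of Lemma~\ref{lem:powers} cannot hold for a pair $(w,y_e)$ satisfying \eqref{eq:good}. If it did, then $|\alpha-a/(Qw)|\le N^{C_1+3-k}$ for some integer $a$. This would give $q_0\mid Qw$, and so $(w,q_0)\ge q_0/Q>N$, a contradiction.

\subsubsection*{Passing to closed walks}
Set
\[ \pi(v)=N^\kappa\Delta+\sum_{e\text{ at }v}\mu(e),\qquad \Pi=\sum_{v\in V}\pi(v),\qquad r=\lceil2/c_1\rceil. \]
For $\mathbf t\in\{1,\dots,T\}^{2r}$, let $K_{\mathbf t}$ be the $V_1\times V_2$ matrix with entries
\[ K_{\mathbf t}(v,v')=\frac1{\sqrt{\pi(v)\pi(v')}}\sum_{e\text{ joining }v,v'}\mu(e)\,\e\Big(\sum_{i=1}^r(P_e(t_i)-P_e(t_{r+i}))\Big). \]
Let $\Sigma$ be the left side of \eqref{eq:graph}. We apply H\"older's inequality and expand the $2r$-th power of each average. For fixed $\mathbf t$ the result is a bilinear form in $K_{\mathbf t}$, evaluated at two vectors of norm at most $\Pi^{1/2}$. Therefore
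\begin{equation}\label{eq:holder}
\Sigma^{2r}\le\Pi^{2r}\,\E_{\mathbf t}\|K_{\mathbf t}\|\le\Pi^{2r}\big(\E_{\mathbf t}\operatorname{tr}(K_{\mathbf t}K_{\mathbf t}^*)^{s/2}\big)^{1/s}.
\end{equation}
The averaged trace is the sum, over closed walks $v_0,e_1,v_1,\dots,e_s,v_s=v_0$ starting in $V_1$, of
\[ \prod_{i=1}^s\frac{\mu(e_i)}{\pi(v_{i-1})}\cdot\Big|\E_{t\le T}\,\e\Big(\sum_{i=1}^s(-1)^{i-1}P_{e_i}(t)\Big)\Big|^{2r}. \]
We call the product the \emph{mass} of the walk. The walks of length $s$ from a given vertex, closed or not, have total mass at most $1$.

Call a walk \emph{degenerate} if each $y_{e_i}$ lies in $Y_{e_j}$ for some $j\ne i$. For a non-degenerate walk, Lemma~\ref{lem:powers} and the claim above show that the average over $t$ is at most $N^{-c_1}$ in absolute value. These walks contribute at most $|V|N^{-4}$ to the trace.

\subsubsection*{Degenerate walks}
Call step $i$ \emph{old} if $Y_{e_i}\setminus Y_{v_{i-1}}$ meets $Y_{e_1}\cup\dots\cup Y_{e_{i-1}}$, and \emph{new} otherwise. Given the earlier steps, hypothesis (b) shows that the sum of $\mu(e_i)/\pi(v_{i-1})$ over old choices of $e_i$ is at most $3sN^{-\kappa}$.

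Let $i$ be a new step of a degenerate walk. Then $y_{e_i}$ does not occur before step $i$, so there is a least $j>i$ with $y_{e_i}\in Y_{e_j}$. We have $y_{e_i}\notin Y_{v_{j-1}}$. This follows from (a) if $j=i+1$, and from $Y_{v_{j-1}}\subset Y_{e_{j-1}}$ otherwise. Hence step $j$ is old.

Different new steps have different $y_{e_i}$, so each $j$ arises from at most three values of $i$. A degenerate walk therefore has at least $s/4$ old steps. The total mass of degenerate walks is at most
\[ |V|\,2^s(3sN^{-\kappa})^{s/4}\ll|V|N^{-4}. \]
The averaged trace is thus $O(N^{-2})$, and \eqref{eq:holder} gives $\Sigma\ll N^{-1/(rs)}\Pi$.
\end{proof}

\section{Proof of Propositions~\ref{prop:I} and~\ref{prop:II}}\label{sec:types}

The type-I argument follows that of~\cite{MS}. It uses the following result of Green and Tao \cite[Lemma 4.5]{GT}.

\begin{lemma}\label{lem:GT}
Let $Z\ge2$, $0<\delta<1/2$ and $0<\ee\le\delta/2$. Suppose that $P(n)=\sum_{j\le d}\beta_jn^j$ lies in an arc of $\R/\Z$ of length $\ee$ for at least $\delta Z$ integers $1\le n\le Z$. Then there is a positive integer $q\ll\delta^{-O_d(1)}$ with $\|q\beta_j\|\ll\ee\delta^{-O_d(1)}Z^{-j}$ for $1\le j\le d$.
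\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:I}]
The conditions $r\mid n$ and $r'\mid n-d$, when compatible, define a progression of step $\ell=[r,r']\le N\CL^{-2B}$. Each $\ell$ comes from at most $\tau_3(\ell)$ pairs. Hence
\[ |\CC_f(d)|\le\sum_{\ell\le N\CL^{-2B}}\tau_3(\ell)S_\ell, \]
where $S_\ell$ is the maximum of $|\sum\e(\alpha n^k-\alpha(n-d)^k)|$ over progressions of step $\ell$ in $[1,N]$.

Suppose that $|\CC_f(d)|\ge N\CL^{-A}$, and put $\delta=\CL^{-A-5}$. Split dyadically and apply the Cauchy--Schwarz inequality, using $\sum_{\ell\le2Z}\tau_3(\ell)^2\ll Z\CL^8$ and $S_\ell\ll N/\ell$. We find $1\le Z\le N\CL^{-2B}$ such that $S_\ell\gg\delta N/Z$ for $\gg\delta^2Z$ integers $\ell\in[Z,2Z)$.

Along such a progression the phase has degree $k-1$ and leading coefficient $kd\alpha\ell^{k-1}$. By Lemma~\ref{lem:weyl} and the pigeonhole principle, some $q\le\delta^{-O(1)}$ satisfies
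\[ \|qkd\alpha\ell^{k-1}\|\le\delta^{-O(1)}(Z/N)^{k-1} \]
for at least $\delta^{O(1)}Z$ integers $\ell\le2Z$. Since $B$ is large, Lemma~\ref{lem:GT} applies. It gives $q'\le\CL^{O(1)}$ with $\|q'd\alpha\|\le\CL^{O(1)}N^{1-k}$, which contradicts the assumption that $\alpha$ is $2$-minor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:II}]
We use Proposition~\ref{prop:graph} with $D=1$, $\eta=1/10$ and $\kappa=\theta$. This determines $C_0$, which we take to be at least $2$, and also $q_0$. Set $\nu(d)=0$ unless $0<|d|\le N$.

For suitable unimodular numbers $\xi_d$, the sum to be estimated is
\[ S=\sum_{\substack{p,p'\sim R\\ 1\le mp,\,m'p'\le X}}\nu(d)\xi_d\,a_mb_p\overline{a_{m'}b_{p'}}\,\e(\alpha(mp)^k-\alpha(m'p')^k),\qquad d=mp-m'p'. \]
For fixed $d$, each value of $mp$ comes from $O(\CL^2)$ terms.

\subsubsection*{Shifting}
The substitution $(m,m')\mapsto(m+tp',m'+tp)$ preserves $d$. For $t\le T$ it moves $mp$ by $O(N^{9/10})$. So we may make this substitution in the summand, and average over $t$, at a cost of $O(N^{9/10}\CL^2)$.

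We then discard the terms with $mp\le N^{1-1/k}$, and those in which $p$ or $p'$ divides $d$. As $d$ has $O(\CL)$ prime factors, this costs $O(N^{1-1/k}\CL^2+N\CL^2/R)$.

View a remaining term as a pair of \emph{adjacent} points $u=(m,p')$ and $v=(m',p)$, with weight $\nu(u,v)=\nu(d)$. The polynomials
\[ y_u(t)=m+p't,\qquad y_v(t)=m'+pt \]
are reduced, and they are distinct because $d\ne0$. There are at most $N$ points of each kind.

Given $u$ and $d$, the congruence $mp\equiv d\pmod{p'}$ determines $p\sim R$, and hence $v$. Similarly $v$ and $d$ determine $u$. Thus, summing over adjacent points,
\begin{equation}\label{eq:degree}
\sum_v\nu(u,v)\le1,\qquad\sum_u\nu(u,v)\le1.
\end{equation}

Let $S'$ be the remaining sum. The Cauchy--Schwarz inequality in $u$ and $t$ gives
\begin{equation}\label{eq:CS}
|S'|^2\le N\sum_{u,v_1,v_2}\nu(u,v_1)\nu(u,v_2)\left|\E_{t\le T}\,\overline{a_{y_{v_1}(t)}}\,a_{y_{v_2}(t)}\,\e(P(t))\right|.
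\end{equation}
Here $v_i=(m_i',p_i)$ is adjacent to $u=(m,p')$, and
\[ P=\alpha\big((p_1^k-p_2^k)y_u^k-p'^ky_{v_1}^k+p'^ky_{v_2}^k\big). \]
By \eqref{eq:degree}, the triples have total weight at most $N$.

\subsubsection*{Linked primes}
Call $p_1,p_2\sim R$ \emph{linked} if $p_1=p_2$ or $(p_1^k-p_2^k,q_0)>N$. If $(2R)^k\le N$, only equal primes are linked.

Otherwise fix $p_1$. A different prime $p_2$ linked to it satisfies $p_2^k\equiv p_1^k\pmod q$ for some divisor $q>N$ of $q_0$ coprime to $p_1$. Each such congruence has at most $2k^{\omega(q)}$ solutions, and $q_0\le N^k$, so there are $N^{o(1)}$ choices of $p_2$. In both cases every prime is linked to at most $\rho$ primes, where $\rho\ll\min(R^{1/2},N^{\theta/2})$.

Put $\sigma_u(p)=\sum_{d\equiv mp\ (\mathrm{mod}\ p')}\nu(d)$. By the inequality $2xy\le x^2+y^2$, the triples with $p_1,p_2$ linked have weight at most
\begin{align*}
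\rho\sum_u\sum_{\substack{p\sim R\\ mp\le N}}\sigma_u(p)^2
&\ll\rho\,\frac{N\CL}{R}\sum_{d_1,d_2}\nu(d_1)\nu(d_2)\#\{p'\sim R:p'\mid d_1-d_2\}\\
&\ll\rho\,\frac{N\CL}{R}(RN^{-\theta}+\CL)\ll N\CL^2(N^{-\theta/2}+R^{-1/2}).
\end{align*}

\subsubsection*{The graph}
Let $V_1$ and $V_2$ be copies of the set of points $v$, and put $Y_v=\{y_v\}$. Each triple with $p_1,p_2$ not linked gives an edge from $v_1$ to $v_2$. It has weight $\nu(u,v_1)\nu(u,v_2)$, set $Y_e=\{y_u,y_{v_1},y_{v_2}\}$ and phase $P$.

Take $y_e=y_u$, so that $w=p_1^k-p_2^k$. We have $R^{k-1}\le|w|\le(2R)^k$ and $y_u(0)=m\ge N^{1-1/k}/(2R)$. Since $p_1$ and $p_2$ are not linked, \eqref{eq:good} holds.

For hypothesis (b), fix one end of the edge. Prescribing another member of $Y_e$ fixes either $u$ or the other end. By \eqref{eq:degree} and the bound $\nu\le N^{-\theta}$, we may take $\Delta=2N^{-\theta}$.

By Proposition~\ref{prop:graph}, these triples contribute $O(N^{1-c})$ to the sum in \eqref{eq:CS}. Hence $S'\ll N\CL(R^{-1/4}+N^{-c})$ after reducing $c$, and the proposition follows.
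\end{proof}

\section{Proof of Theorems~\ref{thm:sets} and~\ref{thm:trilinear}}\label{sec:theorems}

Let $\CH$ be a set of at least $N^\theta$ integers in an interval of length $N$, and let $|c_h|\le1$. For $f$ supported on $[1,N]$, define a seminorm by
\[ \|f\|_*^2=\frac1N\sum_{x\in\Z}\Big|\frac1{|\CH|}\sum_{h\in\CH}c_hf(x+h)\e(\alpha(x+h)^k)\Big|^2. \]
Let $\nu(d)\le N^{-\theta}$ be the proportion of pairs $(h,h')\in\CH^2$ with $h-h'=d$. Then
\begin{equation}\label{eq:seminorm}
\|f\|_*^2\le\frac1N\sum_d\nu(d)|\CC_f(d)|\le\frac1N\sum_n|f(n)|^2.
\end{equation}

\begin{lemma}\label{lem:sieve}
Let $\alpha$ be $(C_0/\theta)$-minor. There is a decomposition $\Lambda1_{[1,N]}=\Lambda_1+\Lambda_2$, independent of $\CH$ and the $c_h$, such that $\|\Lambda_1\|_*\ll\CL^{-2}$ and $|\Lambda_2|\le\CL$. The function $\Lambda_2$ is supported on products of primes $pp'\le N$ with $Y<p\le p'$, where $Y$ satisfies
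\begin{equation}\label{eq:mertens}
\sum_{Y<p\le N^{1/2}}\frac1p\ll\frac{(\log\CL)^2}{\CL}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be large in terms of $k$, and put
\[ z=N^{2/5},\qquad z_0=\CL^B,\qquad J=\lceil10\log\CL\rceil,\qquad Y=N^{1/2}z_0^{-J-1}. \]
Then \eqref{eq:mertens} follows from Mertens's theorem.

Let $P^-(n)$ be the least prime factor of $n$, with $P^-(1)=N$. Set
\[ \psi(n)=1-\#\{p\mid n:z\le p\le Y\}, \]
so that $|\psi|\le1$ on $[1,N]$. If $Y^2<n\le N$ and $P^-(n)\ge z$, then $n$ has one or two prime factors, and at most one of them is $\le Y$. So on $(Y^2,N]$ the function $\psi(n)1_{P^-(n)\ge z}$ is the indicator of the primes together with the products $pp'$ with $Y<p\le p'$.

Let $\Lambda_2(n)=-\log n$ on these products and $\Lambda_2(n)=0$ elsewhere. By \eqref{eq:seminorm}, proper prime powers and integers $n\le Y^2$ contribute negligibly to $\|\Lambda_1\|_*$. Hence, by partial summation, it suffices to prove that
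\begin{equation}\label{eq:goal}
\big\|\psi(n)1_{P^-(n)\ge z}1_{1\le n\le X}\big\|_*\ll\CL^{-3}\qquad(X\le N).
\end{equation}

Let $\omega_0(n)$ count the primes below $z_0$ which divide $n$. Let $\mathcal D$ be the set of products of at most $J$ distinct primes below $z_0$. Buchstab's identity and the Bonferroni inequalities give
\[ \psi(n)1_{P^-(n)\ge z}=\psi(n)\sum_{\substack{r\mid n\\ r\in\mathcal D}}(-1)^{\omega(r)}-\sum_{\substack{mp=n\\ z_0\le p<z}}\psi(m)1_{P^-(m)\ge p}+O\left(\binom{\omega_0(n)}{J+1}\right). \]

The error term is $O(2^{-J}3^{\omega_0(n)})$, and $\sum_{n\le N}9^{\omega_0(n)}\ll N(\log z_0)^8$. So it is acceptable in \eqref{eq:goal}, by \eqref{eq:seminorm}.

The first term has the form in Proposition~\ref{prop:I}, with $1$-bounded coefficients supported on integers up to $Yz_0^J=N^{1/2}\CL^{-B}$. We apply that proposition with $A=6$, together with \eqref{eq:seminorm}. Here and below the term $d=0$ contributes $O(N^{-\theta}\CL^3)$.

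In the second term we split $p$ into dyadic ranges, and separate the variables by writing
\[ 1_{P^-(m)\ge p}=\int_0^1\e(\beta P^-(m))\e(-\beta p)\sum_{0\le j\le N}\e(-\beta j)\,\mathrm d\beta. \]
The kernel has $L^1$ norm $O(\CL)$. Proposition~\ref{prop:II} and \eqref{eq:seminorm} now bound the seminorm of this term by $O(\CL^{7/2}(z_0^{-1/8}+N^{-c}))$. For large $B$ this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Apply Lemma~\ref{lem:sieve} with $c_h=1$. By the Cauchy--Schwarz inequality, $\Lambda_1$ contributes $O(N|\CH|\CL^{-2})$. By Chebyshev's bound and \eqref{eq:mertens}, $\Lambda_2$ contributes at most
\[ |\CH|\sum_n|\Lambda_2(n)|\ll|\CH|\sum_{Y<p\le N^{1/2}}\frac Np\ll N|\CH|\frac{(\log\CL)^2}{\CL}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trilinear}]
The hypotheses force $\ee\le2\theta-1$, and we may assume that $\ee<1/50$. We use Proposition~\ref{prop:graph} with $D=2$ and $\eta=\kappa=\ee/4$. Put
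\[ \delta=H/N,\qquad K=N^{\ee/2},\qquad U=L\delta^{1/2}. \]
Extend $a_\ell$ and $b_m$ by zero. Only integers $r\asymp N/(LM)$ contribute.

\subsubsection*{Progressions along the hyperbola}
Cover $(L,2L]$ by consecutive intervals $(\ell_0,\ell_0+U]$ contained in $[L/2,3L]$. Given $r$ and one of these intervals, the corresponding \emph{cell} is the set of pairs $(\ell,m)$ with $\ell$ in the interval and $N<\ell mr\le N+H$. On the cell we have
\[ \frac m\ell=\lambda(1+O(\delta^{1/2})),\qquad\lambda=\frac N{r\ell_0^2}\asymp\frac ML. \]

By Dirichlet's theorem we can attach to each cell integers $u,v$ with
\[ 1\le u\le\frac K{M\delta},\qquad|v-\lambda u|\le\frac{M\delta}K. \]
Since $L\delta\le1$, we have $M\delta/K=o(\lambda)$, and so $1\le v\ll\lambda u\ll K/(L\delta)$. Since $LM\delta^{3/2}\ge K^2$, we also have $u\le U/K$. Hence for $(\ell,m)$ in the cell and $|t|\le T$,
\[ r(\ell+tu)(m-tv)-r\ell m=rt(um-v\ell)-rt^2uv\ll\frac{HT}K. \]

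So the shift by $t(u,-v)$ stays in the cell unless $\ell mr$ is within $O(HT/K)$ of $N$ or $N+H$, or $\ell$ is within $UT/K$ of an end of its interval. By the divisor bound, the first kind of exception accounts for at most $HN^{-\ee/4+o(1)}$ triples. Averaging over translates of the covering, we can arrange the same for the second kind. Up to this error, our sum is at most
\begin{equation}\label{eq:lines}
\sum_{\text{cells}}\ \sum_{(\ell,m)}\left|\E_{t\le T}\,a_{\ell+tu}b_{m-tv}\,\e\big(\alpha r^k(\ell+tu)^k(m-tv)^k\big)\right|.
\end{equation}

\subsubsection*{The graph}
Regard each term of \eqref{eq:lines} as an edge of weight $1$ joining $(\ell,u)\in V_1$ to $(m,v)\in V_2$. There are at most $HN^{o(1)}$ edges, and
\[ |V|\ll\frac{KL}{M\delta}+\frac{KM}{L\delta}\ll HN^{-\ee/2}. \]
We attach the empty set of polynomials to each vertex, and take $Y_e=\{y_e\}$, where
\[ y_e(t)=\frac{(\ell+tu)(m-tv)}g,\qquad g=\gcd(\ell,u)\gcd(m,v),\qquad w=(rg)^k. \]
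The polynomial $y_e$ is reduced. Writing $n=\ell mr$, we have $wy_e(0)^k=n^k>N^k$ and
\[ rg\le ruv\ll\frac{NK^2}{(LM\delta)^2}\ll N^{7/5-2\theta+\ee}\le N^{2/5}. \]
This gives the first two conditions in \eqref{eq:good}.

If the third condition fails, then $d=(rg,q_0)$ divides $n$ and satisfies $N^{1/k}<d\le H$. As $q_0$ has $N^{o(1)}$ divisors, this affects at most $HN^{-1/k+o(1)}$ edges. We estimate these trivially and delete them.

Finally, $y_e(0)=n/(rg)\gg N^{3/5}$ is a divisor of $n$ which exceeds $H$. Thus $y_e$ determines $n$, and we may take $\Delta=N^{o(1)}$. Proposition~\ref{prop:graph} bounds the contribution of the remaining edges by $HN^{-c+o(1)}$. The theorem follows after reducing $c$.
\end{proof}

\section{Application to prime pairs and Goldbach partitions}\label{sec:app}

We deduce Theorem~\ref{thm:pairs} by applying Lemma~\ref{lem:sieve} to the factor $\Lambda(n)$.

\subsubsection*{The contribution of $\Lambda_2$}
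This is small for every $1\le h\le N$. Let $p\le N^{1/2}$ be prime. By the upper bound sieve \cite[Theorem 3.12]{HR}, the number of primes $p'\le N/p$ for which $h+pp'$ or $h-pp'$ is prime is
\[ \ll\frac{ph}{\varphi(ph)}\cdot\frac N{p\CL^2}\ll\frac{N\log\CL}{p\CL^2}. \]
The terms in which $h\pm n$ is a proper prime power contribute $O(N^{1/2}\CL^2)$ in total. By \eqref{eq:mertens}, the contribution of $\Lambda_2$ to either sum is $O(N(\log\CL)^3/\CL)$.

\subsubsection*{The contribution of $\Lambda_1$}
Put $F(n)=\Lambda_1(n)\e(\alpha n^k)$, and let $\CH$ be the set of $1\le h\le N$ for which
\[ \Big|\sum_{x\ge1}\Lambda(x)F(h-x)\Big|>\frac N\CL. \]
Suppose that $|\CH|\ge N^\theta$. For suitable unimodular $c_h$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:sieve} give
\[ \frac{N|\CH|}\CL<\sum_{1\le x\le N}\Lambda(x)\sum_{h\in\CH}c_hF(h-x)\ll(N\CL)^{1/2}N^{1/2}|\CH|\,\|\Lambda_1\|_*\ll\frac{N|\CH|}{\CL^{3/2}}. \]
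This is impossible for large $N$, so the Goldbach sum has fewer than $N^\theta$ exceptions.

For prime pairs the sum is $\sum_{x\le2N}\Lambda(x)F(x-h)$, and the same argument applies with $-\CH$ in the definition of the seminorm. This proves Theorem~\ref{thm:pairs}.

\end{document}
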